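# FFLV polytopes for covariant $\mathfrak{gl}(m|n)$-modules: existence and non-existence

Claude

*Autonomous unpublished manuscript*

**Abstract.** We construct an FFLV polytope for every covariant $\mathfrak{gl}(m|n)$-module $V(\lambda|\mu)$ in which $\mu$ is a hook. For atypical weights, such polytopes were known only when $\mu$ has at most one row. The hook condition is sharp: if $n>\lambda_m+\ell(\mu)$ and $\mu$ is not a hook, then no monomial basis of the PBW-graded module is parametrized by the lattice points of a convex set. We also prove that the semigroup of essential monomials is finitely generated, contrary to an expectation of Ahmad and Enugandla.

## 1. Introduction

Let $\mathfrak g=\mathfrak{gl}(m|n)=\mathfrak n^-\oplus\mathfrak b$, where $m,n\ge1$ and $\mathfrak b$ is the upper triangular Borel subalgebra. A *covariant weight* is a pair of partitions $(\lambda|\mu)$, with at most $m$ and $n$ parts respectively, such that $\ell:=\ell(\mu)\le\lambda_m$. Let $V=V(\lambda|\mu)$ be the corresponding simple module, with highest weight vector $v$. It is typical exactly when $\lambda_m\ge n$.

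The PBW filtration is $F_DV=U(\mathfrak n^-)_{\le D}\,v$. The graded module $\operatorname{gr}V$ is cyclic over the supercommutative algebra generated by the root vectors $f_{pq}=E_{qp}$, $p<q$. Call $(\lambda|\mu)$ **polytopal** if there is a convex set whose lattice points $s$ index a monomial basis $\{f^sv\}$ of $\operatorname{gr}V$.

**Previous results.** Feigin, Fourier and Littelmann [FFL] constructed such polytopes for $\mathfrak{sl}_n$, proving a conjecture of Vinberg. Fourier and Kus [FK] showed that typical weights are polytopal. Ahmad and Enugandla [AE] obtained the only atypical cases known to me: $(\lambda|\mu)$ is polytopal when $\ell(\mu)\le1$, and the lattice points admit a Minkowski decomposition. Their theorem is the case $\ell\le1$ of our first result.

**Theorem A.** *Let $(\lambda|\mu)$ be covariant, with $\mu$ a hook, that is, $\mu_2\le1$. Let $S(\lambda|\mu)$ be the set of lattice points of the lattice polytope defined in §2.*

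1. *The vectors $f^sv$, $s\in S(\lambda|\mu)$, form a basis of $\operatorname{gr}V$. They are the essential monomials for an explicit monomial order.*
2. *$S(\lambda|\mu)$ consists of the points of $S(\lambda-(\ell^m)\,|\,0)+S((\ell^m)\,|\,\mu)$ whose odd coordinates are at most $1$.*

The second result rules out all convex sets, whether or not they arise from a monomial order.

**Theorem B.** *A covariant weight $(\lambda|\mu)$ is not polytopal in either of the following cases.*

1. *$\mu_2\ge2$ and $n\ge\lambda_m+3+e$, where $e=\#\{c\ge3:\mu_c\in\{\mu_1-1,\mu_2-1\}\}$.*
2. *$\ell\ge2$, $n>\lambda_m$, $(h,b)\ne(1,1)$, and every positive difference $\mu_i-\mu_j$ $(i,j\le n)$ is at least $h\min(b,\ell)$. Here $h$ is the number of distinct nonzero parts of $\mu$, and $b=\lambda_m+1-\ell$.*

**Corollary C.**

1. *If $n>\lambda_m+\ell(\mu)$, then $(\lambda|\mu)$ is polytopal if and only if $\mu$ is a hook.*
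2. *All covariant weights of $\mathfrak{gl}(m|n)$ are polytopal if and only if $n\le2$.*
3. *If $(\lambda|\mu)$ is atypical, $\ell\ge2$ and $N\ge\ell^2$, then $(\lambda|N\mu)$ is not polytopal, except possibly when $\mu$ is a rectangle and $\ell=\lambda_m\ge n-2$.*

*Proof.* For (1), use Theorems A and B(1), noting that $e\le\ell-2$. For (2), if $n\le2$ then either $\mu$ is a hook or the weight is typical. If $n\ge3$, Theorem B(2) applies to $\lambda=(2^m)$, $\mu=(4,2)$. For (3), use B(2) when $(h,b)\neq(1,1)$, and B(1) with $e=0$ otherwise. ∎

For rectangular $\mu$ we still obtain an explicit, generally non-monomial, basis of $\operatorname{gr}V$ (Proposition 7). The classification is not complete in the range $\lambda_m<n\le\lambda_m+\ell$: some non-hook weights there remain undecided.

Finally, Ahmad and Enugandla [AE, §8] suspect that the semigroup of essential monomials of the modules $V(N\lambda|N\mu)$, $N\geq0$, is not finitely generated when $\ell(\mu)=1$. The opposite holds, for every $\mu$.

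**Theorem D.** *Let $(\lambda|\mu)$ be covariant with $\lambda_m\ge1$. For the monomial order of [AE], and for ours, this semigroup is generated by its finitely many elements of degree $N\le\lceil n/\lambda_m\rceil$.*

## 2. Notation and the polytope

Write $[n]=\{1,\dots,n\}$, and let $1_J$ be the indicator vector of $J$. For a vector $\alpha$, put $\alpha_{>x}=\sum_{j>x}\alpha_j$. Set
$$\xi_{pj}=f_{p,m+j}\quad(p\le m),\qquad y_{ij}=f_{m+i,m+j}.$$
Products over subsets, such as $\xi_{pJ}=\prod_{j\in J}\xi_{pj}$, are taken in increasing order. We write exponents as $s=(t,\sigma)$, so that $f^s=f^ty^\sigma$. The vector $t$ is indexed by the *cells* $(p,q)$ with $p\le m$ and $p<q\le m+n$. Columns $q>m$, and their cells, are called *odd*.

Let $W=\mathbb C^n$, and let $\eta_J$ be the standard basis of $\bigwedge W$. Write $V_n(\cdot)$ for Schur and skew Schur modules of $\mathfrak{gl}_n$. Put $M=U(\mathfrak{gl}_n)v\cong V_n(\mu)$, with its own PBW filtration $F_DM$.

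Let $\Lambda=(\lambda_1,\dots,\lambda_m,\mu'_1,\mu'_2,\dots)$, where a prime denotes transposition. We use the Berele–Regev decomposition [BR] under $\mathfrak{gl}_m\oplus\mathfrak{gl}_n$:
$$V\cong\bigoplus_{\kappa\subseteq\lambda}V_m(\kappa)\otimes V_n(\Lambda'/\kappa').\tag{1}$$
Standard facts about tableaux and Schur modules can be found in [F].

### Chains

A *chain* is a possibly empty sequence of distinct cells, weakly increasing in both coordinates, that uses each odd column at most once. Chains are a variant of the extended Dyck paths of [AE]. Write $t(C)$ for the sum of $t$ over a chain $C$.

Call $t\ge0$ *admissible* if its odd coordinates are at most $1$ and, for all $i<j\le m$,
$$t(C)\le\lambda_i-\lambda_j\quad\text{for every chain }C\subseteq\{(p,q):i\le p<q\le j\}.\tag{E}$$
For $0\le x\le n$ define
$$c_x(t)=\min\{\lambda_i-t(C):\ i\in[m],\ C\text{ a chain in rows}\ge i\text{ and columns}\le m+x\}.$$
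For admissible $t$ we have $\lambda_m=c_0\ge c_1\ge\dots\ge c_n$.

### The polytope

Let $\mu=(r,1^{\ell-1})$ with $r,\ell\ge1$. Put $A=\{2,\dots,\ell\}$ and $B=\{\ell+1,\dots,n\}$. Define affine functions of $\sigma$ by
$$\alpha_1=r-\sum_{j\ge2}\sigma_{1j},\qquad \alpha_j=\sigma_{1j}\quad(j\ge2),$$
$$\chi_i=1-\sum_{j\in B}\sigma_{ij}\quad(i\in A),\qquad\chi_j=\sum_{i\in A}\sigma_{ij}\quad(j\in B).$$
Require that $t$ be admissible and that $\sigma$ satisfy:

**(P)** $\sigma\ge0$ and $\alpha_1\ge0$. For $i\ge2$, $\sigma_{ij}=0$ unless $(i,j)\in A\times B$. The sum of $\sigma$ over any subset of $A\times B$ that is totally ordered in the product order is at most $1$.

Require further, for $2\le j\le n$ and $1\le x\le n$:

- **(H0)** $\chi_j\le\alpha_1+\alpha_{>j}$;
- **(H1)** $\chi_{>x}\le c_x(t)$;
- **(H2)** $\alpha_j\le r\,(c_{j-1}(t)-\chi_{>j})$;
- **(H3)** $2\chi_j+\chi_{>j}\le c_{j-1}(t)+\alpha_1$.

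For $\mu=0$, require instead that $t$ be admissible, $\sigma=0$ and $c_n(t)\ge0$.

Each $c_x$ is a minimum of affine functions, so these conditions define a bounded convex polyhedron. Let $S(\lambda|\mu)$ be its set of lattice points. The convex hull of $S(\lambda|\mu)$ is a lattice polytope with the same lattice points. This is the polytope of Theorem A.

Integer solutions of (P) correspond bijectively to pairs $(\alpha,I)$ with
$$\alpha\in\mathbb Z_{\ge0}^n,\quad|\alpha|=r,\qquad I\subseteq\{2,\dots,n\},\quad|I|=\ell-1.$$
Here $\chi=1_I$, and $\sigma|_{A\times B}$ is the order-reversing matching of $A\setminus I$ with $I\cap B$. We write $\sigma=\sigma(\alpha,I)$.

### The monomial order

Define $\prec$ by comparing successively the total degree $|s|$ and
$$w_1=\sum(j-i)\sigma_{ij},\quad w_2=\sum pq\,t_{pq},\quad w_3=\sum_{i\ge2}(j-i)\sigma_{ij},\quad w_4=\sum ij\,\sigma_{ij},$$
breaking remaining ties lexicographically. An exponent $s$ is *essential* if $f^sv$ is not in the span of the $f^{s'}v$ with $s'\prec s$. Since the order refines degree, this can be tested in $\operatorname{gr}V$, and the essential monomials form a basis of $\operatorname{gr}V$. Multiples of inessential monomials are inessential.

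To prove Theorem A(1), we show that $|S(\lambda|\mu)|=\dim V$ and that every essential exponent lies in $S(\lambda|\mu)$. From now on all exponents are integral.

## 3. Counting

A *reverse tableau* $U$ of shape $\mu$ has entries in $[n]$, weakly decreasing along rows and strictly decreasing down columns. Let $h_x(U)$ be the number of entries greater than $x$ in its first column. Call $(t,U)$ *compatible* if $t$ is admissible and $c_x(t)\ge h_x(U)$ for $0\le x\le n$.

**Lemma 1.** *For every covariant weight, the number of compatible pairs is $\dim V$.*

*Proof.* By (1), $\dim V=\sum\dim V_m(\Lambda^n)$. The sum runs over sequences $\Lambda=\Lambda^0\supseteq\dots\supseteq\Lambda^n$ whose successive differences are vertical strips and with $\ell(\Lambda^n)\le m$.

Let $\kappa^x$ consist of the first $m$ rows of $\Lambda^x$. Label each box below row $m$ by the step at which it is removed, and transpose. This gives a reverse tableau $U$ of shape $\mu$. The two parts fit together exactly when $\kappa^x_m\ge h_x(U)$ for all $x$. It therefore suffices to prove, for fixed $U$, that
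$$\#\{t:(t,U)\text{ compatible}\}=\sum\dim V_m(\kappa^n),\tag{2}$$
where the sum runs over sequences $\lambda=\kappa^0\supseteq\dots\supseteq\kappa^n$ with vertical strip differences and $\kappa^x_m\ge h_x(U)$.

Put $\rho_i=\lambda_1-\lambda_i$. Apply the transfer map of [ABS] to the even cells:
$$g_{pp}=\rho_p,\qquad g_{pq}=t_{pq}+\max(g_{p-1,q},g_{p,q-1})\quad(p<q\le m),$$
omitting $g_{0q}$. For $p<q$, the number $g_{pq}$ is the maximum of $\rho_i+t(C)$ over monotone lattice paths of cells $C$ from some $(i,i+1)$ to $(p,q)$. Hence (E) is equivalent to $g_{q-1,q}\le\rho_q$ for all $q$.

The even parts of admissible vectors thus correspond bijectively to Gelfand–Tsetlin patterns with top row $(\rho_m,\dots,\rho_1)$, the row of length $p$ being $(g_{pm},g_{p-1,m-1},\dots)$. Equivalently, they correspond to semistandard tableaux $T_0$ of shape $\tau^0=(\rho_m,\dots,\rho_1)$ with entries in $[m]$. The number of entries $\le p$ in the first row of $T_0$ is
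$$g_{pm}=\max\{\rho_i+t(C): i\le p,\ C\text{ a chain of even cells in rows }i,\dots,p\}.\tag{3}$$
For $p=m$, this equality uses (E).

For $x=1,\dots,n$, row-insert into $T_{x-1}$ the set $\{p:t_{p,m+x}=1\}$ in decreasing order. Call the result $T_x$ and its shape $\tau^x$. By the row bumping lemma and its converse [F, §1.1], this is a bijection from admissible $t$ to the following data: a sequence $\tau^0\subseteq\dots\subseteq\tau^n$ with vertical strip differences, and a semistandard tableau of shape $\tau^n$ with entries in $[m]$.

By Schensted's theorem, $\tau^x_1$ is the maximal length of a weakly increasing subsequence of the row word of $T_0$ followed by the first $x$ inserted words. Such a subsequence consists, for some $p$, of letters $\le p$ from $T_0$ followed by a chain of occupied odd cells in rows $\ge p$. The first part has maximal length $g_{pm}$. So (3) gives $\tau^x_1=\lambda_1-c_x(t)$.

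Set $\kappa^x_i=\lambda_1-\tau^x_{m+1-i}$. Then $\kappa^0=\lambda$, $\kappa_m^x=c_x(t)$ and $\dim V_m(\kappa^n)=\dim V_m(\tau^n)$. This proves (2). ∎

**Lemma 2.** *Let $\mu\ne0$ be a hook. There is a bijection $\sigma\mapsto U(\sigma)$ from the integer solutions of (P) and (H0) to the reverse tableaux of shape $\mu$, such that for admissible $t$, conditions (H1)–(H3) hold if and only if $(t,U(\sigma))$ is compatible.*

*Proof.* A reverse tableau of shape $\mu$ is determined by its content $\beta$ and its first column $\hat I$. The column can be any $\ell$-subset of $T=\operatorname{supp}\beta$ containing $\max T$. Given $(\alpha,I)$, put $\beta=\alpha+1_I$.

- If $\alpha_1>0$, then (H0) is vacuous. For fixed $\beta$, the set $I$ is any $(\ell-1)$-subset of $T\setminus\{1\}$. Let $\hat I$ consist of $\max T$ and the predecessors in $T$ of the elements of $I$.
- If $\alpha_1=0$, then (H0) says that $\max T\notin I$. Let $\hat I=I\cup\{\max T\}$.

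This is a bijection. Since $c_x$ is weakly decreasing and $c_0\ge\ell$, compatibility means that $c_n\ge0$ and
$$c_{j-1}\ge|\hat I\cap[j,n]|\qquad(j\in T,\ j\ge2).$$
The right side is $1+\chi_{>j}$ in the first case and $1+\chi_j+\chi_{>j}$ in the second.

Condition (H1) says that $c_n\ge0$ and that $c_{j-1}\ge1+\chi_{>j}$ for $j\in I$. Given (H1), condition (H2) is the same inequality for those $j\ge2$ with $\alpha_j>0$. Given (H1), condition (H3) says that $c_{j-1}\ge2+\chi_{>j}$ whenever $j\in I$ and $\alpha_1=0$. The two systems agree. ∎

Thus $|S(\lambda|\mu)|=\dim V$ for every hook $\mu$. For $\mu=0$ this is Lemma 1 itself.

## 4. Relations

In this section $\mu$ is arbitrary. We say that $V_n(\nu)$ has $\ell(\nu)$ *rows*. Pieri's rule gives:

**(R)** If $X$ is a polynomial $\mathfrak{gl}_n$-module, every constituent of $\bigwedge^LW\otimes X$ has at least $L$ rows.

**Lemma 3.** *Let $i\le m$ and $a,b\ge0$, with $a=0$ if $i=m$. The $\mathfrak{gl}_n$-equivariant map*
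$$\textstyle\bigwedge^bW\otimes M\to V,\qquad\eta_J\otimes u\mapsto f_{im}^a\,\xi_{iJ}\,u$$
*kills every constituent with more than $\lambda_i-a$ rows.*

*Proof.* The image has $\mathfrak{gl}_m$-weight $\gamma=\lambda-(a+b)\varepsilon_i+a\varepsilon_m$. Suppose that $V_m(\kappa)$ in (1) has this weight. Take a semistandard tableau of shape $\kappa$ and content $\gamma$, with the alphabet reordered so that $i$ is the largest letter.

The other letters fill a diagram $\tau\subseteq\kappa$ with at most $m-1$ rows and with $|\lambda/\tau|=\lambda_i-a$. Since $\tau$ misses row $m$, every nonempty column of $\Lambda/\tau$ meets $\lambda/\tau$. Hence $\Lambda/\kappa$ has at most $\lambda_i-a$ nonempty columns. By the Littlewood–Richardson rule, every constituent of $V_n(\Lambda'/\kappa')$ has at most that many rows. ∎

The next lemma is a generating-function form of the raising-operator method of [FFL]. A bar denotes the class in degree $D$ of $\operatorname{gr}V$.

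**Lemma 4.** *Let $i\le j\le m$, with $a=0$ if $i=j$. Suppose that $u_J\in F_DM$ and $\sum_{|J|=b}f_{ij}^a\xi_{iJ}u_J=0$. Then, identically in scalars $\varphi_p,\psi_q$, we have in $\operatorname{gr}V$*
$$\sum_J\Big(\sum_{i\le p<q\le j}\varphi_p\psi_qf_{pq}\Big)^a\prod_{c\in J}\Big(\sum_{p=i}^j\varphi_p\xi_{pc}\Big)\,\bar u_J=0.\tag{4}$$

*Proof.* The case $i=j$ is trivial. Otherwise, by homogeneity we may assume $\varphi_i=\psi_j=1$. The upper unitriangular matrix
$$\Big(1-\sum_{i<p\le j}\varphi_pE_{ip}\Big)\Big(1+\sum_{i<q<j}\psi_qE_{qj}\Big)\in GL_m$$
fixes $M$ pointwise. It conjugates $\xi_{ic}$ to $\sum_p\varphi_p\xi_{pc}$, and it conjugates $f_{ij}$ to $\sum_{p<q}\varphi_p\psi_qf_{pq}$ modulo $\mathfrak b$. Apply it to the given relation, and use that $\mathfrak b$ preserves each step of the PBW filtration. ∎

We extract coefficients from (4) as follows. Let $t^0$ be supported on a chain of cells occurring in (4), with $a$ even factors and with one factor in each odd column $m+c$, $c\in J_0$, where $|J_0|=b$. Take the coefficient of the monomial in $\varphi,\psi$ that records the row sums and the even column sums of $t^0$. Then
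$$\text{the multiplier of }\bar u_{J_0}\text{ is a nonzero multiple of }f^{t^0}\text{ plus terms of smaller }w_2.\tag{5}$$
Indeed, $f^{t^0}$ occurs with a multinomial coefficient, up to sign. All other terms have the same row and column sums as $t^0$. By the rearrangement inequality, the matrix supported on a chain is the unique maximizer of $w_2$ among these.

Applying this to $f_{ij}^{\lambda_i-\lambda_j+1}v=0$ and multiplying by a monomial gives:
$$\text{if }t\text{ is not admissible, then }f^tv\in\operatorname{span}\{f^{t'}v:|t'|=|t|,\ w_2(t')<w_2(t)\}\text{ in }\operatorname{gr}V.\tag{6}$$

The *height* of a $\mathfrak{gl}_n$-weight $\beta$ is $\sum j\beta_j$. The height of $y^\sigma v$ is $w_1(\sigma)$ plus a constant.

Call a weight vector $u\in F_DM$ *$(x,L)$-exchangeable* (in degree $D$) if, for each $J_0\subseteq[x]$, there is a weight vector
$$g=\sum_{J\subseteq J_0\cup(x,n],\ |J|=|J_0|}\eta_J\otimes u_J,\qquad u_J\in F_DM,\quad u_{J_0}=\pm u,$$
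that lies in the sum of the constituents with at least $|J_0|+L$ rows.

**Lemma 5.** *Let $u$ be $(x,L)$-exchangeable, and let $t$ be admissible with $c_x(t)<L\le\lambda_m$. Then $f^t\bar u$ is a linear combination of vectors of the following two kinds, where always $|t'|=|t|$:*

- *$f^{t'}\bar u$ with $w_2(t')<w_2(t)$;*
- *$f^{t'}\bar u'$ with $u'\in F_DM$ a weight vector of smaller height than $u$.*

*Proof.* For some $i$ there is a chain $C$ in rows $\ge i$ and columns $\le m+x$ with $t(C)\ge\lambda_i-L+1$. Choose $t^0\le t$ supported on $C$ with $|t^0|=\lambda_i-L+1$. Let $a$ be its number of even factors, and let $J_0\subseteq[x]$ index its odd columns.

Then $|J_0|+L=\lambda_i-a+1$, so the map of Lemma 3 kills $g$. Apply Lemma 4 with $j=m$, extract the coefficient as in (5), and multiply by $f^{t-t^0}$. Each $J\ne J_0$ occurring in $g$ has a larger sum of elements than $J_0$, so $u_J$ has smaller height than $u$. ∎

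## 5. The bases

### A model for hooks

Let $\mu=(r,1^{\ell-1})$. Regard $S^rW\otimes\bigwedge^{\ell-1}W$ as a space of polynomial differential forms $z^\alpha dz_I$. For $\ell\geq2$, Pieri's rule shows that its constituents are $V_n(\mu)$ and $V_n(r+1,1^{\ell-2})$, and the latter is the subspace of exact forms. Hence, for all $\ell\geq 1$, the module $M$ is the space of these forms modulo exact forms.

Write $[\alpha,I]$ for the class of $z^\alpha dz_I$. We may take $v$ to be the class of $z_1^rdz_A$. Put
$$\deg(\alpha,I)=r-\alpha_1+|I\cap B|.$$

**Lemma 6.** *If $1\notin I$, then $y^{\sigma(\alpha,I)}v$ is a nonzero multiple of $[\alpha,I]$, when the factors $y_{1j}$ act last. Every essential $\sigma$ satisfies (P). For all $I$, we have $[\alpha,I]\in F_{\deg(\alpha,I)}M$.*

*Proof.* A monomial in the $y_{ij}$ with $i\ge2$ sends $z_1^rdz_A$ to $0$ or to $\pm z_1^rdz_I$ with $1\notin I$. In the second case its degree is at least $|I\cap B|$, with equality exactly for matchings of $A\setminus I$ with $I\cap B$. These matchings have equal $w_1$ and $w_3$, and the order-reversing one uniquely minimizes $w_4$. The factors $y_{1j}$ then act only on $z_1^r$. This proves the first two assertions, and the third when $1\notin I$.

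If $1\in I$, the exact form $d(z_1z^\alpha dz_{I\setminus1})$ expresses $(\alpha_1+1)[\alpha,I]$ through classes $[\alpha',I']$ with $1\notin I'$, $\alpha'_1=\alpha_1+1$ and $|I'\cap B|\le|I\cap B|+1$. Their degrees are at most $\deg(\alpha,I)$. ∎

### Proof of Theorem A(1)

Let $(t,\sigma)$ be essential. By (6), $t$ is admissible. If $\mu=0$, then $v$ is $(n,0)$-exchangeable via $g=\eta_{J_0}\otimes v$, so Lemma 5 gives $c_n(t)\ge0$, as required.

Now let $\mu\ne0$. By Lemma 6, $\sigma=\sigma(\alpha,I)$. Put $D=\deg(\alpha,I)$. Say that $u\in M$ is *led by* $(\alpha,I)$ if it is a nonzero multiple of $[\alpha,I]$ plus a combination of classes $[\alpha',I']$ of the same weight with
$$1\notin I',\qquad\deg(\alpha',I')\le D,\qquad\sum_{i\in I'}i<\sum_{i\in I}i.$$
The last condition says that $w_3$ is smaller. Since $(t,\sigma)$ is essential, such a $u$ cannot be zero. By Lemma 5, it also cannot be $(x,L)$-exchangeable with $c_x(t)<L\le\ell$. We show that a failure of any of (H0)–(H3) contradicts one of these two facts.

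**Suppose (H0) fails.** Then $\alpha_1=0$, and $j=\max I$ satisfies $\alpha_{>j}=0$. The exact form $d(z_jz^\alpha dz_{I\setminus j})$ contains $z^\alpha dz_I$ with coefficient $\pm(\alpha_j+1)$. Its other terms replace $j\in I$ by some $q$ with $2\le q<j$. So $0$ is led by $(\alpha,I)$, a contradiction.

For the remaining conditions we use relations of Garnir type. Work in the supercommutative algebra with even generators $z_q$ and odd generators $\eta_q,dz_q$. It has the $\mathfrak{gl}_n$-equivariant odd derivations
$$d=\sum_q dz_q\frac{\partial}{\partial z_q},\qquad\iota=\sum_q z_q\frac{\partial}{\partial(dz_q)}.$$
For $Q\subseteq[n]$, put $\Gamma_Q=\prod_{q\in Q}(\eta_q+dz_q)$. A superscript $(b)$ denotes the component of degree $b$ in $\eta$. The map $\eta_Q\mapsto\Gamma_Q^{(b)}$ is equivariant. By (R), all multiples of $\Gamma_Q^{(b)}$ and of $\iota\Gamma_Q^{(b)}$ therefore lie in the sum of the constituents with at least $|Q|$ rows.

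In each case below, $P$ is a final segment of $I$ and $R=I\setminus P$. The set $J_0\subseteq[x]$ is arbitrary, and $b=|J_0|$. Every term $\eta_Jz^{\alpha'}dz_{I'}$ in the final expression for $g$ will satisfy:

- $J\subseteq J_0\cup(x,n]$;
- $\alpha_1'\ge\alpha_1$;
- $I'$ arises from $I$ by replacing some elements of $P$ with numbers smaller than $\min P$.

The last two properties give $\deg(\alpha',I')\le D$, so Lemma 6 places $g$ in $\bigwedge^bW\otimes F_DM$.

**Suppose (H1) fails at $x$.** Take $P=I\cap(x,n]$, $L=|P|$ and
$$g=z^\alpha\,\Gamma^{(b)}_{J_0\cup P}\,dz_R.$$
This shows that $[\alpha,I]$ is $(x,L)$-exchangeable, while $c_x<L$. Hence (H1) holds.

**Suppose (H2) fails at $j$.** Put $x=j-1$, $P=I\cap(j,n]$ and $L=|P|+1$. Using (H1), we get $\alpha_j>0$, $c_x<L$ and $j\notin I$. Take
$$g=(z^\alpha/z_j)\;\iota\big(\Gamma^{(b)}_{J_0\cup\{j\}\cup P}\big)\,dz_R.$$
The coefficient of $\eta_{J_0}$ is $\pm(z^\alpha/z_j)\,\iota(dz_jdz_P)\,dz_R$. It is led by $(\alpha,I)$, since its other terms replace an element of $P$ by $j\geq2$. This is a contradiction.

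**Suppose (H3) fails at $j$.** Put $x=j-1$, $P=I\cap(x,n]$ and $L=|P|+1$. Using (H1), we get $\alpha_1=0$, $j\in P$ and $c_x<L$. Write $\Gamma=\Gamma_{J_0\cup P}$ and $\partial_q=\partial/\partial z_q$, and take
$$g=\sum_{q>x}(\partial_qz^\alpha)\;\iota\Big(\big((\eta_q+dz_q)\Gamma\big)^{(b)}\Big)\,dz_R.$$
This lies in the sum of the constituents with at least $b+L$ rows. To control its PBW degree, add the exact form
$$d\big(z^\alpha\,\iota(\Gamma^{(b)})\,dz_R\big)=\Big(\sum_q(\partial_qz^\alpha)\,dz_q\,\iota\Gamma^{(b)}+|P|\,z^\alpha\Gamma^{(b)}\Big)dz_R.$$
Here we used Cartan's formula, which gives $d\iota\Gamma^{(b)}=|P|\Gamma^{(b)}$. Thus, in $\bigwedge^bW\otimes M$,
$$g=\Big((\alpha_{>x}+|P|)\,z^\alpha\Gamma^{(b)}+\sum_{q\le x}(\partial_qz^\alpha)\,dz_q\,\iota\Gamma^{(b)}-\sum_{q>x}(\partial_qz^\alpha)\,\eta_q\,\iota\Gamma^{(b-1)}\Big)dz_R.$$
This expression has the three properties listed above. The coefficient of $\eta_{J_0}$ is
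$$\Big((\alpha_{>x}+|P|)\,z^\alpha dz_P+\sum_{q\le x}(\partial_qz^\alpha)\,dz_q\,\iota(dz_P)\Big)dz_R.$$
The term $q=1$ vanishes because $\alpha_1=0$. So this vector is led by $(\alpha,I)$, again a contradiction.

Every essential exponent therefore lies in $S(\lambda|\mu)$. By §3, both sets have $\dim V$ elements, so they coincide. ∎

### Proof of Theorem A(2)

The case $\mu=0$ is trivial. Otherwise fix $\sigma$ satisfying (P) and (H0), and put $h_x=h_x(U(\sigma))\le\ell$. By Lemma 2, the remaining conditions are that $t$ is admissible and $c_x(t)\ge h_x$ for all $x$. Adding chain inequalities shows that every point of the Minkowski sum with odd coordinates at most $1$ lies in $S(\lambda|\mu)$.

Conversely, let $(t,\sigma)\in S(\lambda|\mu)$. Define the *slack* of an odd cell in the support of $t$ as the minimum of $\lambda_i-t(C)$, over all $i$ and all chains $C$ in rows $\ge i$ ending at that cell. Slack strictly decreases along a chain, and it is at least $h_x$ in columns $\le m+x$. Let $t''$ be the indicator of the cells of slack less than $\ell$, and put $t'=t-t''$.

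A chain in columns $\le m+x$ contains at most $\ell-h_x$ cells of $t''$. Hence $(t'',\sigma)\in S((\ell^m)|\mu)$.

Now let $C$ be a chain in rows $\ge i$. If $C$ contains no odd cell in the support of $t'$, then $t'(C)\le\lambda_i-\lambda_m\le\lambda_i-\ell$. Otherwise its last such cell has slack at least $\ell$, and again $t'(C)\le\lambda_i-\ell$. The inequalities (E) are unchanged, so $(t',0)\in S(\lambda-(\ell^m)|0)$. ∎

### Rectangles

For $\mu=(r^\ell)$, realize $M$ as the degree $r$ part of the Plücker algebra generated by $\bigwedge^\ell W$. It has the standard monomial basis $\{p_U\}$, where $p_U$ is the product of the Plücker coordinates of the columns of a reverse tableau $U$.

The module $M$ is generated from $v$ by the $y_{ij}$ with $i\le\ell<j$. So $F_DM$ is spanned by those $p_U$ for which $U$ has at most $D$ entries exceeding $\ell$. Let $\bar p_U$ be the class of $p_U$ in its own degree.

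**Proposition 7.** *If $\mu=(r^\ell)$, the vectors $f^t\bar p_U$ with $(t,U)$ compatible form a basis of $\operatorname{gr}V$. If moreover $\ell=n-1$, then $(\lambda|\mu)$ is polytopal.*

*Proof.* Let $I$ be the first column of $U$, and put $P=I\cap(x,n]$ and $R=I\setminus P$. In $\Gamma^{(b)}_{J_0\cup P}dz_R$, read each $dz_K$ as the Plücker coordinate $p_K$, and multiply by the other columns of $U$. The result shows that $p_U$ is $(x,h_x(U))$-exchangeable. By (6), Lemma 5 and induction on the pair (height, $w_2$), the compatible pairs span. By Lemma 1 they form a basis.

If $\ell=n-1$, the $p_U$ are nonzero multiples of the vectors $\prod_{j<n}y_{jn}^{\sigma_{jn}}v$ with $|\sigma|\le r$. For admissible $t$, compatibility becomes
$$c_n(t)\ge0,\qquad\sum_{j\le x}\sigma_{jn}\le r\,(c_x(t)-n+x+1)\quad(1\le x<n).$$
These conditions are convex. ∎

In particular, the hypothesis on $n$ in Corollary C(1) cannot be replaced by atypicality.

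## 6. Proof of Theorem B

Call a monomial *forced* if its image in $\operatorname{gr}V$ is not in the span of the images of all other monomials. A forced monomial belongs to every monomial basis. It therefore suffices to find a nontrivial linear relation in $\operatorname{gr}V$ all of whose exponents are convex combinations of forced exponents.

Put $k=\lambda_m<n$ and $\xi_j=\xi_{mj}$. The monomials producing $\mathfrak{gl}_m$-weight $\lambda-b\varepsilon_m$ are exactly the $\xi_Jy^\sigma$ with $|J|=b$. So the map
$$\pi_b:\textstyle\bigwedge^bW\otimes M\to V,\qquad\eta_J\otimes u\mapsto\xi_Ju$$
is onto that weight space.

For $b\le k$, formula (1) and Pieri's rule identify this weight space with $\bigoplus V_n(\nu)$, where $\nu/\mu$ is a vertical strip of size $b$ and $\ell(\nu)\le k$. Hence
$$\ker\pi_b\text{ is the sum of the constituents with more than }k\text{ rows}.\tag{7}$$
In particular, $\pi_k$ is the Cartan product onto $V_n(\mu+(1^k))$. The Cartan product is multiplication of sections on the flag variety, so it has no zero divisors. Thus
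$$\xi_Ju\ne0\quad\text{whenever }|J|=k\text{ and }0\ne u\in M.\tag{8}$$

### Case 1

By hypothesis we can choose $T\subseteq\{3,\dots,n\}$ of size $k+1$, containing $n-1$ and $n$, such that $\mu_i-\mu_c\ne1$ for $i\in\{1,2\}$ and $c\in T$. Note that $\mu_{n-1}=\mu_n=0$.

The module $M$ is a quotient of $\bigotimes_iS^{\mu_i}W$, and $v$ is the image of the cyclic vector $\bigotimes_iz_i^{\mu_i}$. For $c,d\ge3$, the operator $y_{1c}y_{2d}$ replaces one $z_1$ by $z_c$ and one $z_2$ by $z_d$, with coefficient $\mu_1\mu_2$. Antisymmetrizing over $T$ and using (R) and (7) gives
$$\sum_{c,d\in T,\ c\ne d}\pm\,\xi_{T\setminus\{c,d\}}\,y_{1c}\,y_{2d}\,v=0.\tag{9}$$

The terms with $\mu_c=\mu_1$ or $\mu_d=\mu_2$ vanish, and we delete them. The term $(c,d)=(n-1,n)$ remains. Each remaining exponent is the midpoint of the exponents of $\xi_Jy_{1c}^2$ and $\xi_Jy_{2d}^2$, where $J=T\setminus\{c,d\}$. It is therefore enough to prove the following claim.

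*If $i\in\{1,2\}$, $J\cup\{c\}\subseteq\{3,\dots,n\}$, $c\notin J$, $|J|=k-1$ and $\mu_i-\mu_c\ge2$, then $\xi_Jy_{ic}^2$ is forced.*

A monomial of the same weight and degree has the form $\xi_{J'}y_{ic'}y_{ic''}$, because it must lower the $i$-th coordinate by $2$. If $c\notin J'$, then $c'=c''=c$ and $J'=J$. Hence multiplication by $\xi_c$ kills every other such monomial.

On the other hand, $\xi_c\xi_Jy_{ic}^2v\ne0$ by (8). This vector remains nonzero in $\operatorname{gr}V$, since no monomial of lower degree has its weight. This proves the claim, and with it Case 1.

### Case 2

Put $b=k+1-\ell$ and $K=\{\ell+1,\dots,k+1\}$. By (7), $\ker\pi_b\cong V_n(\mu+1_K)$. Let $g=\sum\eta_J\otimes u_J$ be its highest weight vector. Only sets $J\subseteq[k+1]$ occur. Let $D$ be minimal such that all $u_J$ lie in $F_DM$.

Express the $u_J$ through monomials of degree at most $D$ in those $y_{ij}$ with $\mu_i>\mu_j$. The top-degree part of $\pi_b(g)=0$ is then a nontrivial relation in $\operatorname{gr}V$ among monomials $\xi_Jy^\sigma$ with $|\sigma|=D$.

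*Upper bound on $D$.* View such a $\sigma$ as an acyclic directed multigraph with $\sigma_{ij}$ edges $i\to j$. Its weight shows that it is an edge-disjoint union of $|J\setminus K|\le\min(b,\ell)$ paths from $J\setminus K$ to $K\setminus J$. Since $\mu$ strictly decreases along each edge, a path has at most $h$ edges. So $D\le h\min(b,\ell)$.

*We have $D\ge2$.* The vector $g$ defines a nonzero map $(\bigwedge^bW)^*\to M$ commuting with the raising operators of $\mathfrak{gl}_n$. This map is nonzero on the lowest weight vector, so $u_{[b]}\ne0$.

If $b\ge2$, any monomial of the weight of $u_{[b]}$ involves $\min(b,\ell)\ge2$ paths, so $D\ge2$. If $b=1$, then $h\geq2$, so $\mu_1>\mu_\ell$. If $u_{\{1\}}$ were in $F_1M$, it would be a nonzero multiple of $y_{1,\ell+1}v$. The $\eta_1$-component of $E_{\ell,\ell+1}g=0$, where $E_{\ell,\ell+1}\in\mathfrak{gl}_n$, gives $E_{\ell,\ell+1}u_{\{1\}}=0$. But $E_{\ell,\ell+1}y_{1,\ell+1}v=y_{1\ell}v\ne0$. So $D\ge2$ in this case too.

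*Forced monomials.* The exponent of a term $\xi_Jy^\sigma$ of our relation is a convex combination of the exponents of the $\xi_Jy_{ij}^D$ with $\sigma_{ij}>0$. We show that each of these is forced. Its $\mathfrak{gl}_n$-weight
$$\gamma=\mu+1_J+D(\delta_j-\delta_i)$$
is supported on $[k+1]$. There are two possibilities.

- If $K\not\subseteq J\cup\{j\}$, then $\gamma$ has at most $k$ nonzero coordinates. Every weight of $V_n(\mu+1_K)$ has at least $k+1$.
- Otherwise $K\setminus J=\{j\}$ and $J\setminus K=\{a\}$, and $\sigma$ is a single path from $a$ to $j$ with last edge $i\to j$. Since $D\ge2$, we have $a<i$. So $\gamma=\mu+1_K+\delta_a-D\delta_i+(D-1)\delta_j$ is lexicographically larger than the highest weight $\mu+1_K$.

In both cases $\gamma$ is not a weight of $\ker\pi_b$, so $\pi_b$ is injective in weight $\gamma$. Moreover $y_{ij}^Dv\ne0$, because $D\le\mu_i-\mu_j$. Finally, $y_{ij}^D$ is the only monomial in the $y$'s that has its weight and degree at most $D$. Hence $\xi_Jy_{ij}^D$ is forced. ∎

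**Example.** For $\mathfrak{gl}(1|3)$ and the weight $(2\,|\,4,2,0)$, every monomial basis of $\operatorname{gr}V$ contains $\xi_1y_{12}^2v$ and $\xi_1y_{23}^2v$. The midpoint monomial $\xi_1y_{12}y_{23}v$ is zero in $\operatorname{gr}V$.

## 7. Proof of Theorem D

The order of [AE] is degree-lexicographic, with the variables $f_{pq}$ ordered lexicographically by $(p,q)$. Fix either this order or $\prec$. For $\nu=(\lambda|\mu)$, let $\mathrm{es}(\nu)$ be the set of essential exponents of $V(\nu)$. The semigroup in question is $\bigsqcup_N\{N\}\times\mathrm{es}(N\nu)$. Sums with an odd coordinate exceeding $1$ are identified with an absorbing element.

Let $S_0(\nu)$ be the product of the classical FFLV sets of $\lambda$ and $\mu$. These are the nonnegative integer solutions of the inequalities (E) for $\mathfrak{gl}_m$ and for $\mathfrak{gl}_n$. By [FFL],
$$|S_0(\nu)|=\dim V_m(\lambda)\cdot\dim V_n(\mu),\qquad S_0(\nu+\nu')=S_0(\nu)+S_0(\nu').$$

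Within either even block, and for both orders, we have $f_{pq}f_{p'q'}\succ f_{pq'}f_{p'q}$ whenever $p<p'<q<q'$. Hence a monomial supported on a chain is the largest among those with the same row and column sums. The argument for (6), applied to $\mathfrak{gl}_m$ and to $\mathfrak{gl}_n$, now shows that the even part of every essential exponent lies in $S_0(\nu)$. Counting dimensions gives two conclusions.

- The even monomials span $V_m(\lambda)\otimes V_n(\mu)$, which shares no weight with any monomial having an odd factor. Hence $S_0(\nu)\times\{0\}\subseteq\mathrm{es}(\nu)$.
- If $N\lambda_m\ge n$, then $V(N\nu)$ is typical, of dimension $2^{mn}|S_0(N\nu)|$ (see [FK]). Hence $\mathrm{es}(N\nu)=S_0(N\nu)\times\{0,1\}^{mn}$.

Therefore, for all $N\ge\lceil n/\lambda_m\rceil$,
$$\mathrm{es}((N+1)\nu)=\mathrm{es}(N\nu)+\big(S_0(\nu)\times\{0\}\big)\subseteq\mathrm{es}(N\nu)+\mathrm{es}(\nu).$$
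The theorem follows by induction on $N$. ∎
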